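\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Multi-temperature acceleration radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a moving mirror that radiates at any finite sequence of temperatures, in any order, with arbitrarily long thermal plateaus. The outgoing state is found in closed form at all times, with the ingoing frequency integrated out. For two temperatures it is fixed by a ratio of three gamma functions. We also classify the mirrors that pass between two temperatures monotonically for every detector, and prove a sharp speed limit for them. Only the radiation of the two-temperature member of our family attains it.
\end{abstract}

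\maketitle

\section{Introduction}

A perfectly reflecting boundary in $1+1$ dimensions creates particles when it accelerates, as shown by DeWitt \cite{DeWitt} and by Davies and Fulling \cite{FD}. The Carlitz--Willey trajectory \cite{CW} radiates at one temperature forever. Good, Mitra and Zarikas \cite{GMZ} found a trajectory that warms from $T$ to $2T$, and expressed its Bogoliubov coefficient $\beta_{\omega\omega'}$ through a Bessel function. Fern\'andez-Silvestre, Foo and Good \cite{SdS} obtained two independent temperatures from the Schwarzschild--de Sitter mirror and solved an approximation to it. Fern\'andez-Silvestre, Good and Linder \cite{Verge} studied evolution between equilibria further and completed that solution.

The quantity computed in \cite{GMZ,SdS} is $|\beta_{\omega\omega'}|^2$, and the temperatures are read from limits of the ingoing frequency $\omega'$. An observer measures something else: the number of particles in an outgoing wave packet, summed over all $\omega'$. Two mirrors with different $|\beta_{\omega\omega'}|^2$ can even emit identical radiation \cite{Mobius}. Packet counts are known analytically for the stationary Carlitz--Willey mirror \cite{GAE13}. Time-dependent emission has been treated numerically \cite{GAE13,GAE16} or for slowly varying temperature \cite{BLSV,Agullo}, and exact total counts have recently been found for mirrors that begin and end at rest \cite{GIZ}. To our knowledge there is no exact time-resolved spectrum for a mirror passing between two temperatures, or through more than two. This leaves three questions:
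\begin{itemize}
\item Can one solvable mirror visit any prescribed list of temperatures?
\item What is the particle count at each moment, including during the transitions?
\item Which mirrors heat monotonically, and how fast can they do it?
\end{itemize}

We answer all three. Section~\ref{sec:motion} gives the trajectory and recovers the mirrors of \cite{GMZ,SdS} from its simplest case. Section~\ref{sec:energy} derives the flux and shows that it controls the distance from equilibrium. Section~\ref{sec:particles} derives the exact spectrum, Eqs.~(\ref{count})--(\ref{FD}). Section~\ref{sec:fast} proves the classification, Eq.~(\ref{class}), and the speed limit, Eq.~(\ref{limit}). The field is a massless scalar in the in-vacuum, observed to the right of a Dirichlet mirror, and $\hbar=c=k_B=1$.

\section{Trajectory Motion}\label{sec:motion}

Let $u=t-x$ and $v=t+x$, and write the worldline as $u=f(v)$ or $v=p(u)$. A dot denotes $\dd/\dd u$ and a prime on a function denotes $\dd/\dd v$. Choose positive temperatures $T_j=\kappa_j/2\pi$, $j=0,\dots,M$, with nonzero steps $\Delta_j=\kappa_j-\kappa_{j-1}$ of either sign. Choose also scales $\lambda_1>\dots>\lambda_M>0$, which set when the steps occur. The trajectory is defined for $v<0$ by
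\be
f'(v)=-\frac{1}{vK(v)},\qquad K=\kappa_0+\sum_{j=1}^M\Delta_j s_j,\qquad s_j=\frac{\lambda_j}{\lambda_j-v}.\label{traj}
\ee
With $s_0=1$ and $s_{M+1}=0$ we have $K=\sum_{j=0}^M\kappa_j(s_j-s_{j+1})$, a weighted average of the $\kappa_j$. Hence $\kappa_{\min}\le K\le\kappa_{\max}$, the worldline is timelike, and $u$ covers the real line.

Measure $v$ in any fixed unit and put $w=-\ln(-v)$ and $w_j=-\ln\lambda_j$. Then
\be
\dot w=K,\qquad s_j=\frac{1}{1+e^{-(w-w_j)}},\qquad \dot s_j=Ks_j(1-s_j).\label{switch}
\ee
Each $s_j$ switches from $0$ to $1$ near $w=w_j$, and $\dot s_j$ decays exponentially as $u\to\pm\infty$.

The rational function $K$ has $M$ zeros $\rho_l$. They are real or come in conjugate pairs, and none lies on $(-\infty,0]$. When they are simple, partial fractions give
\be
f(v)=-\frac{\ln(-v)}{\kappa_M}-\sum_{l=1}^M c_l\ln(\rho_l-v),\qquad c_l=\frac{1}{\rho_lK'(\rho_l)},\label{f}
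\ee
with principal logarithms. The behavior of $f'$ at large $|v|$ shows that $\sum_lc_l=1/\kappa_0-1/\kappa_M$. Multiple zeros are split by adding a small constant to all the $\kappa_j$. In that exceptional case Eqs.~(\ref{f}) and (\ref{FD}) are to be read as limits, and nothing else changes.

\subsection{Rapidity, Speed, Acceleration}

Write $\xi(v)=1/f'(v)=\dot p=-vK$. The peeling function of \cite{BLSV} is
\be
k=-\ddot p/\dot p=-\xi'=K-K_w,\label{peel}
\ee
where a subscript $w$ denotes a derivative. The rapidity, velocity and proper acceleration are
\be
\eta=\frac12\ln\xi,\qquad V=\tanh\eta=\frac{\xi-1}{\xi+1},\qquad \alpha=e^\eta\eta'=-\frac{k}{2\sqrt\xi}.
\ee
In the far past $\alpha\simeq-\frac12\sqrt{-\kappa_0/v}$ tends to zero. Near the horizon at $v=0$ it diverges as $\alpha\simeq-\frac12\sqrt{-\kappa_M/v}$. The speed tends to that of light at both ends.

\subsection{Two Temperatures}

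An increasing M\"obius transformation of $v$ leaves the outgoing radiation unchanged \cite{FNO,Mobius}; see Eq.~(\ref{R}) below. For $M=1$ we may therefore rescale $v$ so that $\lambda_1=\kappa_0/\kappa_1$ and $\rho_1=1$. Dropping the index on $s_1$ and $\Delta_1$, Eq.~(\ref{f}) becomes
\be
u=\frac{\ln z}{\kappa_0}-\frac{\ln(1-z)}{\kappa_1},\qquad z=\frac{1}{1-v}=\frac{\kappa_1s}{\kappa_0+\Delta s}.\label{two}
\ee
For $\kappa_0=\kappa/2$ and $\kappa_1=\kappa$, with $v$ in units of $1/\kappa$, this is the trajectory of \cite{GMZ}.

The Schwarzschild--de Sitter trajectory, Eq.~(21) of \cite{SdS}, is a sum of three logarithms. They are singular at points $v_C<v_B<v_*$ and have coefficients $1/\kappa_C$, $-1/\kappa_B$ and $1/\kappa_B-1/\kappa_C$. The M\"obius map that sends these points to $z=0,1,\infty$ turns it into Eq.~(\ref{two}), with $\kappa_0=\kappa_C$ and $\kappa_1=\kappa_B$, up to a shift of $u$. The two-logarithm approximation of \cite{SdS} is the case $v_*=\infty$. Our results for $M=1$ thus apply to all of these known mirrors.

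\section{Energy Flux}\label{sec:energy}

\subsection{Flux Plateaus}

The flux of any mirror is given by a Schwarzian derivative, $F=-\{p,u\}/24\pi$ \cite{FD}. By Eqs.~(\ref{switch}) and (\ref{peel}),
\be
48\pi F=k^2+2\dot k=K^2+K_w^2-2KK_{ww}.\label{flux}
\ee
The $w$-derivative of the right side is $2K(K_w-K_{www})$. Each switch obeys $s_w-s_{www}=6s^2(1-s)^2$, so
\be
\dot F=\frac{1}{4\pi}\sum_{j=1}^M\Delta_j\,\dot s_j^{\,2}.\label{Fdot}
\ee
For $M=1$ this integrates to $48\pi F=\mathcal E(s)$, where
\be
\mathcal E(s)=\kappa_0^2+2\kappa_0\Delta\,s^2(3-2s)+\Delta^2s^3(4-3s).\label{Es}
\ee
Setting $\kappa_0=\Delta=\kappa/2$ and $s=1/(1-2\kappa v)$ reproduces the flux of \cite{GMZ}.

For general $M$ the flux has $M+1$ plateaus. Let $\Lambda=\sum_j|\Delta_j|$, and choose a margin $\gamma>0$ for which $\delta=\Lambda e^{-\gamma}\le\kappa_{\min}/5$. Let $P_j$ be the interval of $u$ on which $w_j+\gamma\le w\le w_{j+1}-\gamma$, with $w_0=-\infty$ and $w_{M+1}=\infty$. On $P_j$ the first $j$ switches are within $e^{-\gamma}$ of $1$ and the rest are within $e^{-\gamma}$ of $0$. All of them obey $|s_{ww}|\le s_w\le e^{-\gamma}$. Thus $|K-\kappa_j|$, $|K_w|$ and $|K_{ww}|$ are at most $\delta$, and Eq.~(\ref{flux}) gives
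\be
|48\pi F-\kappa_j^2|\le4\kappa_j\delta+4\delta^2\le5\kappa_j\Lambda e^{-\gamma}\qquad\text{on }P_j.\label{plateau}
\ee
In particular $F\ge0$ there. The plateau lasts at least $(w_{j+1}-w_j-2\gamma)/(\kappa_j+\delta)$. The ratios $\lambda_j/\lambda_{j+1}$ are free, so every plateau can be made as flat and as long as desired.

\subsection{Distance from Equilibrium}

The outgoing state is Gaussian with zero mean. It is determined by the normal-ordered correlator $R(u_1,u_2)=\langle:\!\partial_u\phi(u_1)\,\partial_u\phi(u_2)\!:\rangle$, which is \cite{CW,FNO}
\be
R=\frac{1}{4\pi}\left[\frac{1}{(u_1-u_2)^2}-\frac{1}{D^2}\right],\qquad D=\frac{p(u_1)-p(u_2)}{\sqrt{\dot p(u_1)\dot p(u_2)}}.\label{R}
\ee
It is smooth and M\"obius invariant, and $R(u,u)=F(u)$. In equilibrium at temperature $\kappa/2\pi$ it depends only on $\sigma=u_1-u_2$:
\be
R_\kappa(\sigma)=\frac{1}{4\pi\sigma^2}-\frac{\kappa^2}{16\pi\sinh^2(\kappa\sigma/2)}=\int_0^\infty\frac{\dd\omega}{2\pi}\,\frac{\omega\cos\omega\sigma}{e^{2\pi\omega/\kappa}-1}.\label{Rth}
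\ee

A nearly constant flux forces a nearly thermal state. Precisely, for any mirror with $F\ge0$ on $[u_2,u_1]$,
\be
|R(u_1,u_2)-R_\kappa(u_1-u_2)|\le\max_{[u_2,u_1]}\left|F-\frac{\kappa^2}{48\pi}\right|.\label{sturm}
\ee
To prove this, recall that $\dot p^{-1/2}$ and $p\,\dot p^{-1/2}$ solve $\ddot y=12\pi Fy$, a classical property of the Schwarzian used for the flux in \cite{BS}. As a function of $u_1$, $D$ is the solution with value $0$ and slope $1$ at $u_2$, so
\be
D(u_1,u_2)=u_1-u_2+12\pi\int_{u_2}^{u_1}\dd u\,(u_1-u)F(u)D(u,u_2).
\ee
Every term of the iterated series increases with $F\ge0$. If $\kappa_-^2$ and $\kappa_+^2$ are the minimum and maximum of $48\pi F$ on the interval, it follows that $R_{\kappa_-}\le R\le R_{\kappa_+}$. Finally, with $\zeta=\kappa\sigma/2$,
\be
0\le\frac{\partial R_\kappa}{\partial(\kappa^2)}=\frac{\zeta\coth\zeta-1}{16\pi\sinh^2\zeta}\le\frac{1}{48\pi},\label{lip}
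\ee
because $0\le\zeta\coth\zeta-1\le\zeta^2/3$. This gives Eq.~(\ref{sturm}).

\section{Particle Spectrum}\label{sec:particles}

\subsection{Exact Spectrum}

We first compute how $R$ changes under a time translation. Equation~(\ref{R}) can be written as $R=-\frac{1}{4\pi}\partial_1\partial_2\ln\frac{p(u_1)-p(u_2)}{u_1-u_2}$, where $\partial_{1,2}=\partial/\partial u_{1,2}$. For any mirror, then,
\be
(\partial_1+\partial_2)R=-\frac{1}{4\pi}\partial_1\partial_2L(v_1,v_2),\qquad L=\frac{\xi(v_1)-\xi(v_2)}{v_1-v_2},\label{loewner}
\ee
with $v_{1,2}=p(u_{1,2})$. For the trajectory (\ref{traj}) we have $\xi=-\kappa_0v+\sum_j\Delta_j\lambda_j(1-s_j)$, and the difference quotient separates:
\be
L=-\kappa_0-\sum_j\Delta_j\,s_j(v_1)s_j(v_2).
\ee
Regarding the $s_j$ as functions of $u$, we obtain
\be
(\partial_1+\partial_2)R=\frac{1}{4\pi}\sum_{j=1}^M\Delta_j\,\dot s_j(u_1)\,\dot s_j(u_2).\label{rate}
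\ee
Each temperature step contributes one product, which is what makes the model solvable. The diagonal $u_1=u_2$ agrees with Eq.~(\ref{Fdot}).

By Eqs.~(\ref{plateau}) and (\ref{sturm}), $R(u_1+\sigma,u_2+\sigma)\to R_{\kappa_0}(u_1-u_2)$ as $\sigma\to-\infty$. Integrating Eq.~(\ref{rate}) from the far past gives the whole state,
\be
R(u_1,u_2)=R_{\kappa_0}(u_1-u_2)+\sum_{j=1}^M\frac{\Delta_j}{4\pi}\int_{-\infty}^0\dd\sigma\;\dot s_j(u_1+\sigma)\,\dot s_j(u_2+\sigma).\label{state}
\ee
If all $\Delta_j>0$, the last term is the covariance of $\sum_j\sqrt{\Delta_j/4\pi}\int_0^\infty\dot s_j(u-\sigma)\,\dd W_j(\sigma)$, with independent Wiener processes $W_j$. The radiation is then exactly the initial thermal state plus classical Gaussian noise.

The outgoing annihilation operators are $b_\omega=i(\pi\omega)^{-1/2}\int\dd u\,e^{i\omega u}\partial_u\phi$. Let $\varphi(\omega)$ be a normalized smooth profile with compact support in $\omega>0$. The wave packet with this profile, delayed by $\tau$, has annihilation operator $\int\dd\omega\,\varphi^*e^{-i\omega\tau}b_\omega$. Its mean particle number is
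\be
N_\varphi(\tau)=\iint\dd u_1\dd u_2\;g^*(u_1)g(u_2)R(u_1+\tau,u_2+\tau),\label{Ndef}
\ee
where $g(u)=\int\dd\omega\,(\pi\omega)^{-1/2}\varphi^*e^{i\omega u}$ decays rapidly. Define the Planck factors and one amplitude for each step,
\be
n_j(\omega)=\frac{1}{e^{2\pi\omega/\kappa_j}-1},\qquad A_j(\omega)=\int_{-\infty}^\infty\dd u\;\dot s_j\,e^{i\omega u}.
\ee
Inserting Eq.~(\ref{state}) into Eq.~(\ref{Ndef}), where all integrals converge absolutely, gives the count at every time:
\be
N_\varphi(\tau)=\int\dd\omega\,|\varphi|^2n_0+\sum_{j=1}^M\frac{\Delta_j}{4\pi^2}\int_{-\infty}^\tau\dd\sigma\left|\int\frac{\dd\omega}{\sqrt\omega}\,\varphi^*A_j\,e^{-i\omega\sigma}\right|^2.\label{count}
\ee
In frequency space the $\sigma$ integral of Eq.~(\ref{state}) is elementary. As distributions on $\omega_1,\omega_2>0$,
\begin{align}
\langle b^\dagger_{\omega_1}b_{\omega_2}\rangle&=n_0(\omega_1)\,\delta(\omega_1-\omega_2)+\frac{\sum_j\Delta_jA_j^*(\omega_1)A_j(\omega_2)}{4\pi^2i\sqrt{\omega_1\omega_2}\,(\omega_1-\omega_2-i0)},\label{bdb}\\
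\langle b_{\omega_1}b_{\omega_2}\rangle&=\frac{\sum_j\Delta_jA_j(\omega_1)A_j(\omega_2)}{4\pi^2i\sqrt{\omega_1\omega_2}\,(\omega_1+\omega_2)}.\label{bb}
\end{align}
The left side of Eq.~(\ref{bdb}) equals $\int_0^\infty\dd\omega'\beta_{\omega_1\omega'}\beta^*_{\omega_2\omega'}$, so the integral over ingoing frequency has been done. The kernel has the ``integrable'' form of \cite{IIKS}. All higher moments follow from Wick's theorem.

It remains to evaluate $A_j=\int_0^1\dd s_j\,e^{i\omega f}$. Put $a=\omega/\kappa_0$, $b=\omega/\kappa_M$ and $x_{jl}=1-\rho_l/\lambda_j$. Substituting $-v=\lambda_j(1-s)/s$ in Eq.~(\ref{f}), and using the value of $\sum_lc_l$, we find
\begin{align}
A_j&=\lambda_j^{-ia}\int_0^1\dd s\;s^{ia}(1-s)^{-ib}\prod_{l=1}^M(1-x_{jl}s)^{-i\omega c_l}\nonumber\\
&=\lambda_j^{-ia}\,\frac{\Gamma(1+ia)\Gamma(1-ib)}{\Gamma(2+ia-ib)}\,F_D\big(1+ia;\{i\omega c_l\};2+ia-ib;\{x_{jl}\}\big).\label{FD}
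\end{align}
The second line is the Euler integral representation of the Lauricella function $F_D$ \cite{Exton}.

\subsection{Planck Plateaus}

Every temperature on the list appears in the particle count. By Eq.~(\ref{switch}), $\int\dot s_j^{\,2}\dd u=\int_0^1Ks_j(1-s_j)\,\dd s_j\le\kappa_{\max}/6$. Equation~(\ref{state}) and the Cauchy--Schwarz inequality then give $|R-R_{\kappa_0}|\le\Lambda\kappa_{\max}/24\pi$ everywhere. Equation~(\ref{lip}) gives the same bound for $|R_{\kappa_0}-R_{\kappa_j}|$.

Now split the integral (\ref{Ndef}). Where both arguments of $R$ lie in $P_j$, use Eqs.~(\ref{plateau}) and (\ref{sturm}). Elsewhere use the two bounds just found. With $\|g\|=\int|g|\,\dd u$, the result is
\be
\left|N_\varphi(\tau)-\int\dd\omega\,|\varphi|^2n_j\right|\le\frac{5\kappa_j\Lambda}{48\pi}e^{-\gamma}\|g\|^2+\frac{\kappa_{\max}\Lambda}{6\pi}\|g\|\int_{u+\tau\notin P_j}|g(u)|\,\dd u.\label{planck}
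\ee
The count is Planckian at $T_j$, up to an exponentially small term and the tail of the packet outside the plateau. No slowness of the transitions has been assumed.

Take $j=M$, and let $\tau\to\infty$ and then $\gamma\to\infty$. Comparing with Eq.~(\ref{count}) through Plancherel's theorem gives a sum rule at each frequency,
\be
\sum_{j=1}^M\Delta_j|A_j(\omega)|^2=2\pi\omega\,[n_M(\omega)-n_0(\omega)].\label{sum}
\ee

\subsection{Two Temperatures}

For $M=1$ the amplitude simplifies. It is analytic for $-\kappa_1<\mathrm{Im}\,\omega<\kappa_0$. For $0<\mathrm{Im}\,\omega<\kappa_0$, integration by parts gives $A=-i\omega\int s\,e^{i\omega u}\dd u$. Equation~(\ref{two}) implies $s\,\dd u=\dd z/[\kappa_1(1-z)]$, so
\be
A(\omega)=-ib\int_0^1\dd z\;z^{ia}(1-z)^{-ib-1}=\frac{\Gamma(1+i\omega/\kappa_0)\,\Gamma(1-i\omega/\kappa_1)}{\Gamma(1+i\omega/\kappa_0-i\omega/\kappa_1)},\label{gamma}
\ee
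and the last form continues to real $\omega$. The identity $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$ yields
\be
|A|^2=\frac{\pi ab}{a-b}\,(\coth\pi b-\coth\pi a)=\frac{2\pi\omega}{\Delta}\,(n_1-n_0),
\ee
which checks Eq.~(\ref{sum}) independently. With $\theta=\arg A$, Eq.~(\ref{count}) becomes
\be
\frac{\dd N_\varphi}{\dd\tau}=\frac{\operatorname{sgn}\Delta}{2\pi}\left|\int\dd\omega\;\varphi^*\sqrt{|n_1-n_0|}\;e^{i\theta(\omega)-i\omega\tau}\right|^2.\label{two-rate}
\ee

This describes the non-thermal phase of the mirrors of \cite{GMZ,SdS}. The count in every packet moves monotonically from one Planck value to the other. For real $\varphi$, Plancherel's theorem shows that the mean time of the change is the average of $\dd\theta/\dd\omega$ with weight $\varphi^2|n_1-n_0|$. For the mirror of \cite{GMZ},
\be
\frac{\dd\theta}{\dd\omega}=\frac{2}{\kappa}\,\mathrm{Re}\left[\psi(1+2i\omega/\kappa)-\psi(1+i\omega/\kappa)\right],
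\ee
where $\psi$ is the digamma function. This vanishes at $\omega=0$ and tends to $(\ln4)/\kappa$ as $\omega\to\infty$. The hardest quanta therefore change temperature later than the softest, by $(\ln4)/\kappa$.

\section{Fastest Transition}\label{sec:fast}

We now leave the family (\ref{traj}). Consider any smooth $p(u)$ on the real line with $\dot p>0$, whose flux tends to $\kappa_0^2/48\pi$ in the past and to $\kappa_1^2/48\pi$ in the future. We take $0<\kappa_0<\kappa_1$ and $\Delta=\kappa_1-\kappa_0$. Cooling reduces to this case under the time reversal $p(u)\to-p(-u)$.

A detector coupled to $J=\int\dd u\,g(u-\tau)\,\partial_u\phi$ is excited, at leading order, with probability proportional to $\langle J^\dagger J\rangle$. Here $g$ is any smooth complex function of compact support, and it includes the switching and the energy gap. Up to a vacuum term independent of $\tau$, this response is the right side of Eq.~(\ref{Ndef}). We call the mirror \emph{monotone} if the response is nondecreasing in $\tau$ for every $g$. Equivalently, $(\partial_1+\partial_2)R$ is a positive semidefinite kernel.

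An increasing flux is a much weaker condition and implies no speed limit. Indeed, for any smooth $F>0$ the solution of $\ddot y=12\pi Fy$ with $y(0)=1$ and $\dot y(0)=0$ is positive, and $p=\int y^{-2}\dd u$ emits that flux.

\subsection{Monotone Mirrors}

\emph{A mirror is monotone if and only if, after a M\"obius transformation, it obeys $f'=-1/(vK)$ on $v<0$ with}
\be
K(v)=\kappa_0+\int_{(0,\infty)}s_\lambda\,\dd\mu(\lambda),\qquad s_\lambda=\frac{\lambda}{\lambda-v},\label{class}
\ee
\emph{where $\mu$ is a positive measure of total mass $\Delta$.}

Sufficiency follows from Eq.~(\ref{rate}), whose derivation is unchanged when the sum becomes an integral. For necessity we use Loewner's theorem \cite{Loewner} in the following form. Suppose $h$ is real and $C^1$ on $v<0$, and $[h(v_1)-h(v_2)]/(v_1-v_2)$ is a positive semidefinite kernel. Then
\be
h(v)=h_0+h_1v+\int_{[0,\infty)}\left(\frac{1}{\lambda-v}-\frac{\lambda}{1+\lambda^2}\right)\dd\nu(\lambda),\label{pick}
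\ee
with $h_0$ real, $h_1\ge0$, $\nu\ge0$ and $\int\dd\nu/(1+\lambda^2)<\infty$. Our hypothesis concerns only the mixed derivative of such a kernel. Conditions of that type were studied in \cite{Horn}; here we reduce directly to Eq.~(\ref{pick}).

First we bound $k$ and $K$. The diagonal of the positive kernel is $\dot F\ge0$, so $E\equiv48\pi F$ lies in $[\kappa_0^2,\kappa_1^2]$. The function $\dot p^{-1/2}$ is then strictly convex and grows at least linearly at one end. Hence $p$ is bounded at that end, and a M\"obius map takes its range to $(-\infty,0)$. In this frame define $K=-\dot p/p$. The first equality in Eq.~(\ref{flux}) gives $2\dot k\le\kappa_1^2-k^2$. If $|k|>\kappa_1$ at any time, $k$ would diverge at a finite earlier or later time, so $|k|\le\kappa_1$. The mirror $-1/p$ has the same flux and has peeling function $k-2K$, so $|k-2K|\le\kappa_1$ as well. Therefore $0<K\le\kappa_1$.

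Next integrate Eq.~(\ref{loewner}) in both variables, starting from the point where $v=v_*$. This preserves positivity, so
\be
-L(v_1,v_2)+L(v_1,v_*)+L(v_*,v_2)-L(v_*,v_*)
\ee
is positive semidefinite. Send $v_*\to-\infty$ along a sequence on which the bounded functions $K$ and $k$ converge, say to $K_*$ and $k_*$. Then $L(v,v_*)\to-K_*$ and $L(v_*,v_*)\to-k_*$. Thus $-L-C$ is positive semidefinite, with $C=2K_*-k_*$.

Loewner's theorem now applies to $h=-\xi-Cv=v(K-C)$, which tends to $0$ as $v\to0^-$. Subtract Eq.~(\ref{pick}) from its limit at $0^-$. By monotone convergence, $\nu$ has no atom at $0$ and
\be
K=C+h_1+\int\frac{\dd\nu}{\lambda(\lambda-v)}=C+h_1+\int s_\lambda\,\dd\mu,\qquad \dd\mu=\frac{\dd\nu}{\lambda^2}.
\ee
The mass of $\mu$ is finite because $K$ is bounded as $v\to0^-$. By dominated convergence, $K$ has nonnegative limits at both ends, while $K_w$ and $K_{ww}$ tend to zero. Equation~(\ref{flux}) identifies those limits as $\kappa_0$ and $\kappa_1$. This proves Eq.~(\ref{class}).

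\subsection{Speed Limit}

The polynomial (\ref{Es}) has derivative $12\Delta(\kappa_0+\Delta s)s(1-s)$, so it increases from $\kappa_0^2$ to $\kappa_1^2$ on $[0,1]$. We may therefore measure the progress of any monotone mirror by the number $r(u)$ defined through $48\pi F(u)=\mathcal E(r)$.

\emph{Every monotone mirror obeys, at every time,}
\be
\dot r\le(\kappa_0+\Delta r)\,r(1-r).\label{limit}
\ee
\emph{The mirror (\ref{two}) gives equality at all times. A monotone mirror that gives equality at a single time is that mirror, up to a M\"obius transformation and a shift of $u$.}

The mirror (\ref{two}) has $r=s$ and gives equality by Eq.~(\ref{switch}). For a general monotone mirror, fix a time and define the positive moments $I_{ij}=\int s_\lambda^i(1-s_\lambda)^j\dd\mu$. Equations~(\ref{switch}), (\ref{peel}), (\ref{flux}) and (\ref{Fdot}), with sums replaced by integrals, give
\begin{gather}
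k=\kappa_0+I_{20},\qquad q\equiv2K-k=\kappa_1-I_{02},\qquad m\equiv64\pi\dot F=16K^2I_{22},\nonumber\\
Y\equiv E-k^2=4KI_{21},\qquad X\equiv q^2-E=4KI_{12}.\label{moments}
\end{gather}
The last relation uses $q^2-k^2=4KI_{11}$ and $I_{11}=I_{21}+I_{12}$. In particular $\kappa_0<k<\sqrt E<q<\kappa_1$.

The Cauchy--Schwarz inequality gives $I_{12}^2\le I_{22}I_{02}$ and $I_{21}^2\le I_{22}I_{20}$. Also, $(I_{21}I_{12}-I_{11}I_{22})/I_{11}^2$ is the variance of $s_\lambda$ in the probability measure $s_\lambda(1-s_\lambda)\dd\mu/I_{11}$, so it is nonnegative. These three facts read
\be
\frac{X^2}{\kappa_1-q}\le m,\qquad\frac{Y^2}{k-\kappa_0}\le m,\qquad H\equiv\frac mX+\frac mY-2(k+q)\le0.\label{three}
\ee
The third is an equality only if $\mu$ is a single atom.

Hold $E$ fixed and regard $H$ as a function of $(k,q,m)$. We show that all three inequalities can be saturated without lowering $m$. The ratio $X^2/(\kappa_1-q)$ increases from $0$ to $\infty$ as $q$ runs over $(\sqrt E,\kappa_1)$, so it equals $m$ at a unique point $q_m$, and $q\le q_m$. The ratio $Y^2/(k-\kappa_0)$ decreases from $\infty$ to $0$ as $k$ runs over $(\kappa_0,\sqrt E)$, so it equals $m$ at a unique point $k_m$, and $k\ge k_m$. We have $\partial H/\partial q<0$, while for $k\ge k_m$
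\be
\frac{\partial H}{\partial k}=\frac{2km}{Y^2}-2\ge\frac{2k}{k-\kappa_0}-2>0.
\ee
Consequently
\be
H(k_m,q_m,m)\le H(k,q,m)\le0.\label{chain}
\ee
The left side is continuous in $m$ and tends to $+\infty$ with $m$. It therefore vanishes at some $\bar m\ge m$.

At the point $(k_{\bar m},q_{\bar m},\bar m)$ all of Eq.~(\ref{three}) holds with equality. Using the values of $k,q,X,Y$ at this point, define
\be
\bar K=\frac{k+q}{2},\qquad s=\frac{Y}{X+Y},\qquad\bar\Delta=\frac{q-k}{2s(1-s)}.
\ee
Since $X+Y=q^2-k^2$, we get $Y=4\bar K\bar\Delta s^2(1-s)$ and $X=4\bar K\bar\Delta s(1-s)^2$. The three equalities then give
\be
\bar m=16\bar K^2\bar\Delta s^2(1-s)^2,\qquad\kappa_1-q=\bar\Delta(1-s)^2,\qquad k-\kappa_0=\bar\Delta s^2.
\ee
Adding the last two to $q-k=2\bar\Delta s(1-s)$ shows that $\bar\Delta=\Delta$. Hence $\bar K=\kappa_0+\Delta s$ and $E=k^2+Y=\mathcal E(s)$, so $s=r$. The inequality $m\le\bar m$ is now
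\be
\dot F\le\frac{\Delta}{4\pi}\left[(\kappa_0+\Delta r)\,r(1-r)\right]^2,
\ee
which is Eq.~(\ref{limit}) by the chain rule. If equality holds, then $m=\bar m$, and Eq.~(\ref{chain}) forces $H=0$ for the original mirror. So $\mu$ is a single atom, and the proof is complete.

Integrating Eq.~(\ref{limit}) gives the least time in which a monotone mirror can pass between two flux levels $r_1<r_2$:
\be
u_2-u_1\ge\frac{1}{2\pi T_0}\ln\frac{z_2}{z_1}+\frac{1}{2\pi T_1}\ln\frac{1-z_1}{1-z_2},\qquad z_{1,2}=\frac{\kappa_1r_{1,2}}{\kappa_0+\Delta r_{1,2}}.\label{time}
\ee

\section{Conclusions}

The trajectory (\ref{traj}) passes through any finite list of temperatures, with heating and cooling in any order. Its outgoing state is given at all times by Eqs.~(\ref{bdb})--(\ref{FD}), and each plateau is Planckian within the explicit error (\ref{planck}). For the previously known two-temperature mirrors, the whole non-thermal phase is fixed by the difference of two Planck factors and the phase of Eq.~(\ref{gamma}).

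Those mirrors also solve an optimization problem. Among all mirrors that connect the same two temperatures monotonically for every detector, they are the fastest between any two flux levels. In particular, the mirror of \cite{GMZ} is the fastest monotone way to double a temperature, and the Schwarzschild--de Sitter mirror is the fastest monotone way to pass from the cosmological temperature to that of the black hole.

These results assume a perfect mirror on a prescribed worldline. The speed limit also assumes that every detector responds monotonically. Whether a similar limit holds when only the particle counts are required to increase remains open.

\end{document}
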